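\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thml}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\widetilde{\mathcal{O}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\INC}{\textup{(INC)}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}

\title{Centers of graphs via intersections of balls: structure and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalopin, Chepoi, Dragan, Ducoffe, and Vax\`es (2025) showed that the weighted center problem can be solved in randomized time $\ctO(\sqrt n m)$ in (weakly) bridged and in bipartite Helly graphs, and in randomized time $\ctO(m^{3/2})$ in graphs with convex balls. They also gave deterministic algorithms for 0-1-weights. We give a short, self-contained proof of this theorem. We view one step of local search as the search for a common vertex of a family of balls. In a graph with convex balls it suffices to inspect two cliques, and in a bipartite Helly graph two neighborhoods. As a by-product, all bounds known for bridged graphs extend to graphs with convex balls. The same viewpoint gives a short proof of their $\cO(n\log^2 n)$ bound for cube-free median graphs.
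\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos.}
Let $G=(V,E)$ be a connected graph with $n$ vertices, $m$ edges, and nonnegative vertex weights $\pi$. A vertex is \emph{central} if it minimizes the \emph{radius function} $r_\pi(v)=\max_x\pi(x)d(v,x)$. One BFS per vertex finds such a vertex in $\cO(nm)$ time. In several classes from metric graph theory one can do better by local search, because every non-central vertex has a better vertex nearby. The difficulty is to find that vertex in linear time.

The vertices better than a given one form an intersection of balls. In this paper we work with these balls throughout, and never compare the values of $r_\pi$ inside a step. This removes most of the machinery used so far.

\subsection{Related work.}
Kariv and Hakimi \cite{KaHa} solved the weighted center problem in trees in $\cO(n\log n)$ time by cutting at centroids. For Helly graphs, Ducoffe \cite{Du} obtained an $\ctO(\sqrt nm)$-time algorithm by starting local search at the best vertex of a random sample, an idea going back to Aldous \cite{Al}. His improvement step propagates gates along a BFS, as Chepoi and Dragan \cite{ChDr} had done in chordal graphs. Deterministic algorithms for unweighted Helly graphs, including hyperbolic ones, appear in \cite{DrDuGu}.

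The closest work is that of Chalopin, Chepoi, Dragan, Ducoffe, and Vax\`es \cite{CCDDV}. Their first main result \cite[Theorem 4]{CCDDV} concerns bridged, weakly bridged, and bipartite Helly graphs. It gives randomized time $\ctO(\sqrt nm)$ for arbitrary weights. For 0-1-weights it gives deterministic time $\cO(\sqrt nm)$, and $\cO(\delta m)$ if the graph is also $\delta$-hyperbolic. For the larger class of graphs with convex balls, whose structure was studied in \cite{ChChGi,FaJa,SoCh}, it gives randomized time $\ctO(m^{3/2})$. Their second main result \cite[Theorem 5]{CCDDV} is an $\cO(n\log^2n)$-time algorithm for cube-free median graphs.

More recently, Ducoffe found a linear-time algorithm for unweighted $\frac12$-hyperbolic graphs \cite{Du26a}, and almost linear-time algorithms for the weighted problem in chordal, distance-hereditary, dually chordal, and chordal bipartite graphs \cite{Du26b}. In median graphs, Berg\'e, Ducoffe, and Habib \cite{BeDuHa} compute all additively weighted eccentricities in $\cO(n\log^4n)$ time.

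\subsection{Our results.}
The improvement step for all classes of \cite[Theorem 4]{CCDDV} is contained in one statement.

\begin{thml}[Propositions \ref{p:local}, \ref{p:cb}, \ref{p:bip}]\label{t:balls}
Let $G$ be a graph with convex balls or a bipartite Helly graph. Let $v$ be a vertex and let $\cB$ be a family of $\cO(n)$ balls, each meeting $B_1(v)$. If $\bigcap\cB$ is nonempty, then it meets $B_2(v)$. In deterministic $\cO(m)$ time one can find a vertex of $\bigcap\cB$ or decide that there is none.
\end{thml}

Standard choices of the starting vertex then give the main theorem.

\begin{thml}[Theorem \ref{t:balls} and Proposition \ref{p:descent}]\label{t:main}
Let $G$ be a graph with convex balls (for instance, a bridged or weakly bridged graph) or a bipartite Helly graph. Then a central vertex of $G$ can be computed
\begin{enumerate}[(1)]
\item for arbitrary weights, by a Las Vegas algorithm running in time $\cO(\sqrt nm)$ in expectation and $\cO(\sqrt nm\log n)$ with high probability;
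\item for 0-1-weights, in deterministic time $\cO(\sqrt nm)$;
\item for 0-1-weights, in deterministic time $\cO((\delta+1)m)$ if $G$ is $\delta$-hyperbolic.
\end{enumerate}
\end{thml}

Since $m\ge n-1$, this contains \cite[Theorem 4]{CCDDV}; the term $+1$ in (3) only matters for $\delta=0$. For graphs with convex balls it is stronger: (1) improves the bound $\ctO(m^{3/2})$, and in the settings of (2) and (3) the algorithms of \cite{CCDDV} only get within distance 2 of the center. The proof uses nothing beyond the definitions of the classes.

We also reprove the second main result of \cite{CCDDV}.

\begin{thml}[Section \ref{s:median}]\label{t:median}
In a cube-free median graph with arbitrary weights, a central vertex can be computed in deterministic time $\cO(n\log^2n)$.
\end{thml}

\subsection{The structure of the paper.}
Section \ref{s:prelim} fixes notation and Section \ref{s:overview} outlines the arguments. Section \ref{s:descent} derives Theorem \ref{t:main} from Theorem \ref{t:balls}. The latter is proved in Section \ref{s:cb} for graphs with convex balls and in Section \ref{s:bip} for bipartite Helly graphs. Section \ref{s:median}, which is independent of these, proves Theorem \ref{t:median}.

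\section{Preliminaries}\label{s:prelim}

\subsection{Graphs.}
Graphs are finite, simple, and connected, and the input graph has $n\ge2$ vertices. We write $u\sim v$ for adjacency and $d$ for the distance. For a vertex or a set $A$, let $B_r(A)=\{x:d(x,A)\le r\}$ and $N(A)=B_1(A)\setminus A$. A \emph{ball} is a set $B_r(x)$ with $x\in V$, given by its center and radius. A set $A$ \emph{dominates} the vertices of $B_1(A)$. The \emph{projection} $\pr_x(A)$ is the set of vertices of $A$ nearest to $x$. The \emph{interval} $I(u,z)$ is the set of vertices on $(u,z)$-geodesics, and
\[ I_j(u,z)=\{w\in I(u,z): d(u,w)=j\}. \]
A set is \emph{convex} if it contains the interval between any two of its vertices.

\subsection{Classes of graphs.}
A \emph{CB-graph} is a graph in which all balls are convex. \emph{Bridged} graphs, in which $B_r(A)$ is convex for every convex $A$ \cite{FaJa,SoCh}, are CB-graphs. So are \emph{weakly bridged} graphs, which are the weakly modular CB-graphs \cite{ChOs}.

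In a bipartite graph with sides $V_0,V_1$, a \emph{half-ball} is a set $B_r(x)\cap V_i$. The graph is \emph{bipartite Helly} if pairwise intersecting half-balls always have a common vertex \cite{BaDaSc}. A graph is \emph{$\delta$-hyperbolic} if, for all vertices $a,b,x,y$,
\begin{equation}\label{e:hyp}
d(a,b)+d(x,y)\le\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}+2\delta .
\end{equation}

\subsection{Radius function and anchored families.}
We assume that $\pi$ is not identically zero, and put $\rad_\pi(G)=\min_v r_\pi(v)$. A family of $\cO(n)$ balls is \emph{anchored} at $v$ if each of them meets $B_1(v)$.

\begin{lemma}\label{l:anchor}
If $r_\pi(v)>0$, then $\{u:r_\pi(u)<r_\pi(v)\}$ is the intersection of a family anchored at $v$.
\end{lemma}

\begin{proof}
For each $x$ with $\pi(x)>0$ take the ball $\{u:\pi(x)d(u,x)<r_\pi(v)\}$. It contains $v$ if $x=v$, and it contains $I_1(v,x)$ otherwise.
\end{proof}

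Thus the first assertion of Theorem \ref{t:balls} implies that $r_\pi$ is \emph{$G^2$-unimodal} in the sense of \cite{CCDDV}: a vertex $v$ minimizing $r_\pi$ on $B_2(v)$ is central. The radii in Lemma \ref{l:anchor} will only be compared with integers $j$, which amounts to comparing $\pi(x)j$ with $r_\pi(v)$.

\subsection{Traces.}\label{ss:traces}
Fix a nonempty set $K$ and run a BFS from it. The \emph{level} of $x$ is $d(x,K)$, and the \emph{parents} of $x$ are its neighbors in the preceding level. For $x\notin K$, the set $\pr_x(K)$ is the union of the projections of the parents of $x$. A \emph{best parent} is one whose projection has maximum size.

The \emph{basic sets} are $\varnothing$, $K$, and the projections of the vertices of level at most 1. Their total size is $\cO(m)$. The \emph{trace} of a ball $B$ is $B\cap K$. To \emph{list the traces} of a family $\cB$ is to give each ball a pointer to a basic set equal to its trace. Once this is done, $\cO(m)$ time suffices to find a smallest trace and to compute $K\cap\bigcap\cB$. For the latter, scan once each basic set that is pointed to, and count how often each vertex of $K$ occurs.

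\section{Technical overview}\label{s:overview}

We keep the sample-select-descent scheme of \cite{Du,CCDDV} and replace its improvement step. Let $\cB$ be anchored at $v$, with intersection $S$.

In a CB-graph, one BFS lists all traces on a clique. Take a ball $B\in\cB$ that misses $v$. The main new fact is that the convex set $B\cap B_2(v)$ is dominated by a single clique $K$. If $K$ misses $S$, then the smallest trace on $K$ leads to a vertex in or adjacent to $S$, and a second clique finishes the search. This replaces the two separate procedures of \cite[Sections 5 and 11]{CCDDV}. We need no range-maximum structure, partition refinement, 2-outergates, classification of metric triangles, or final search phase. From \cite{CCDDV} we borrow the idea of choosing, among vertices with nested neighborhoods, one with the most neighbors. The vertex used in Proposition \ref{p:local} is also the one used there.

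In a bipartite Helly graph, \cite[Section 6]{CCDDV} computes all improving vertices at distance 2. We avoid this. After enlarging every ball by one, a move of length 2 splits into two moves of length 1, and any admissible first move can be completed.

In a cube-free median graph we first solve the decision problem. There, all balls with the same gate in a halfspace merge into one, so we can afford to search both candidate halfspaces. The case analysis by which \cite[Section 7]{CCDDV} chooses between them disappears.

\section{Sample-select-descent}\label{s:descent}

The three starting rules below are known. They come from \cite{Al,Du}, from \cite[Section 4]{CCDDV}, and from \cite{CDEHV}, respectively.

\begin{proposition}\label{p:descent}
Suppose that, for every anchored family in $G$, one can find a common vertex or decide that there is none in deterministic $\cO(m)$ time. Then assertions (1)--(3) of Theorem \ref{t:main} hold for $G$.
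\end{proposition}

\begin{proof}
By Lemma \ref{l:anchor}, in $\cO(m)$ time we can replace a vertex $v$ by a strictly better one or certify that $v$ is central. We repeat this until it stops. It remains to choose a start from which there are few improvements.

(1) Draw $\lceil\sqrt n\rceil$ vertices uniformly and independently, evaluate $r_\pi$ at each by BFS, and start at the best one. Order $V$ by nondecreasing $r_\pi$. If one of the first $j$ vertices is drawn, then there are fewer than $j$ improvements. So the probability of at least $j$ improvements is at most $(1-j/n)^{\sqrt n}\le e^{-j/\sqrt n}$, which gives both bounds.

For 0-1-weights $r_\pi$ is integer-valued, so there are at most $r_\pi(v)-\rad_\pi(G)$ improvements from $v$.

(2) Let $h=\lceil\sqrt n\rceil$ and take a BFS tree. Some residue class of depths modulo $h$ contains at most $\sqrt n$ vertices. Let $U$ consist of these and the root. Every vertex, in particular a central one, is within distance $h$ of $U$. Hence the best vertex $v$ of $U$ satisfies $r_\pi(v)\le\rad_\pi(G)+h$.

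(3) Let $M$ be the set of vertices of weight 1. Pick $u\in M$, then $a\in M$ furthest from $u$, then $b\in M$ furthest from $a$. Put $L=d(a,b)$ and let $v$ be a middle vertex of an $(a,b)$-geodesic. For $x\in M$ we have $d(x,a)\le L$, and \eqref{e:hyp} gives $d(x,b)+d(u,a)\le d(u,a)+L+2\delta$. So $d(x,b)\le L+2\delta$. Applying \eqref{e:hyp} again, we get $d(v,x)+L\le\lceil L/2\rceil+L+4\delta$. As $\lceil L/2\rceil\le\rad_\pi(G)$, we conclude that $r_\pi(v)\le\rad_\pi(G)+4\delta$.
\end{proof}

\section{The center problem in CB-graphs}\label{s:cb}

Throughout this section $G$ is a CB-graph.

\subsection{CB-graphs.}
A common neighbor of two non-adjacent vertices lies in their interval. Hence:
\begin{center}
(C)\quad if $X$ is convex and $u\notin X$, then $N(u)\cap X$ is a clique.
\end{center}
Taking for $X$ a ball around $z$, we obtain the \emph{Interval Neighborhood Condition} \INC: every set $I_1(u,z)$ is a clique.

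\begin{lemma}\label{l:nested}
If $K$ is a clique, $y\sim y'$, and $d(y,K)=d(y',K)\ge1$, then one of $\pr_y(K)$, $\pr_{y'}(K)$ contains the other.
\end{lemma}

\begin{proof}
Let $k=d(y,K)$. Suppose that $a\in\pr_y(K)\setminus\pr_{y'}(K)$ and $b\in\pr_{y'}(K)\setminus\pr_y(K)$, and pick $p\in I_1(y,a)$. Since $d(y,b)=k+1$, both $p$ and $y'$ lie in $I_1(y,b)$. By \INC, $d(y',a)\le1+d(p,a)=k$, a contradiction.
\end{proof}

\begin{lemma}\label{l:parent}
Let $K$ be a clique, let $d(x,K)\ge2$, and let $y$ be a best parent of $x$. If $y$ is adjacent to all other parents of $x$, then $\pr_x(K)=\pr_y(K)$. Otherwise $\pr_x(K)=K$.
\end{lemma}

\begin{proof}
In the first case, $\pr_y(K)$ contains the projection of every parent by Lemma \ref{l:nested}. If there is a vertex $w\in K\setminus\pr_x(K)$, then all parents lie in the clique $I_1(x,w)$, so we are in the first case.
\end{proof}

The next two lemmas are known from \cite[Section 3]{ChChGi}, as the conditions $\mathrm{INC}^+$ and $\mathrm{TPC}^2$. We include direct proofs.

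\begin{lemma}\label{l:gate}
If $d(u,z)\ge2$, then some $g\in I_2(u,z)$ is adjacent to all vertices of $I_1(u,z)$. We call $g$ an \emph{outergate} for $(u,z)$.
\end{lemma}

\begin{proof}
For the clique $K=I_1(u,z)\cup\{u\}$ we have $\pr_z(K)=I_1(u,z)\ne K$. Starting at $z$, follow best parents down to a vertex $g$ of level 1. By Lemma \ref{l:parent} the projection never changes.
\end{proof}

\begin{lemma}\label{l:pent}
Let $u\sim v$ and $d(u,z)=d(v,z)=k\ge2$. If $I_1(u,z)\cap I_1(v,z)=\varnothing$, then $I_2(u,z)=I_2(v,z)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=2$ being trivial. Let $k\ge3$ and $p\in I_2(v,z)$. By symmetry it suffices to show that $p\in I_2(u,z)$. Take a geodesic $(z,z_1,z_2,\dots,v)$ through $p$. If $d(z_1,u)=k-1$, then the induction hypothesis gives $p\in I_2(v,z_1)=I_2(u,z_1)\subseteq I_2(u,z)$.

Otherwise $d(z_1,u)=k$, so $v\in I_1(u,z_1)$. Pick $u'\in I_1(u,z)$; by assumption $u'\nsim v$. By \INC, $u'\notin I_1(u,z_1)$. Thus $d(z_1,u')=k$ and $z\in I_1(z_1,u')$. Since $z_2\nsim z$, \INC\ now gives $z_2\notin I_1(z_1,u')$. Hence $d(z_2,u')\ge k=d(z_2,v)+d(v,u')$, that is, $v\in I(z_2,u')$. But $B_{k-1}(z)$ contains $z_2$ and $u'$ and not $v$, contrary to its convexity.
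\end{proof}

\subsection{$G^2$-unimodality of the radius function.}

\begin{proposition}\label{p:local}
If $\cB$ is anchored at $v$ and $\bigcap\cB\ne\varnothing$, then $\bigcap\cB$ meets $B_2(v)$.
\end{proposition}

\begin{proof}
Let $c\in\bigcap\cB$ with $k=d(v,c)\ge3$, and let $g$ be an outergate for $(v,c)$. Every ball of $\cB$ is convex and contains $c$ and some $q\in B_1(v)$. So it suffices to show that $g\in I(q,c)$ for all $q\in B_1(v)$, that is, $d(q,g)\le d(q,c)-k+2$. This is clear if $d(q,c)=k+1$ or $q=v$. If $d(q,c)=k-1$, then $q\sim g$. Finally, let $q\sim v$ and $d(q,c)=k$. Then either $q$ has a neighbor in $I_1(v,c)\subseteq N(g)$, or $g\in I_2(q,c)$ by Lemma \ref{l:pent}. In both cases $d(q,g)\le2$.
\end{proof}

\subsection{A dominating clique.}

\begin{lemma}\label{l:dom}
Let $k=d(v,z)\ge1$. A clique dominating $D=B_2(v)\cap B_{k-1}(z)$ exists and can be computed in $\cO(m)$ time.
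\end{lemma}

\begin{proof}
If $k\le2$, take $\{z\}$. If $k\ge3$ and the clique $I_1(v,z)$ dominates $D$, take it. Otherwise, let $K$ be any inclusion-maximal clique of the subgraph induced by $Y=I_2(v,z)$, found greedily. All this takes $\cO(m)$ time. We prove that $K$ dominates $D$.

Put $B=B_{k-1}(z)$. Call $u$ a \emph{mate} if $d(u,z)=k$ and $I_2(u,z)=Y$; in particular $v$ is a mate. For a mate $u$, let $N_u=I_1(u,z)=N(u)\cap B$ and let $g_u$ be an outergate for $(u,z)$. Every mate $u$ has the following two properties.
\begin{enumerate}[(a)]
\item \emph{$g_u\in K$, and $g_u$ dominates $N_u\cup Y$.} Indeed, each $p\in Y$ has a neighbor $y\in N_u$, and $p,g_u$ lie in the clique $I_1(y,z)$. So $g_u$ dominates $Y$, and $g_u\in K$ by maximality.
\item \emph{If $t\in B\cap B_2(u)$ is not dominated by $N_u$, then $t\in N_{u'}$ for a mate $u'\sim u$ with $N_u\cap N_{u'}=\varnothing$.} Indeed, $d(t,u)=2$, and a common neighbor $u'$ of $t$ and $u$ lies outside $B$. So $d(u',z)=k$. The clique $I_1(u',z)$ contains $t$ and therefore misses $N_u$. By Lemma \ref{l:pent}, $u'$ is a mate.
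\end{enumerate}
Since $N_v$ does not dominate $D$, (b) gives a mate $a\sim v$ with $N_a\cap N_v=\varnothing$. No edge joins $q\in N_v$ to $y\in N_a$: otherwise $q,a\in I_1(v,y)$, so $q\sim a$ and $q\in N_a$.

Let $q_0\in N_v$ have the most neighbors in $K$. Every vertex of $K$ has a neighbor in the clique $N_v$, so $K\subseteq I_1(q_0,z)$ by Lemma \ref{l:nested}. Hence an outergate $w$ for $(q_0,z)$ is adjacent to all of $K$, and $d(w,z)=k-3$. For $u\in\{v,a\}$, (a) and the maximality of $K$ now give
\begin{equation}\label{e:w}
w\in I_3(u,z),\qquad I_1(u,w)=N_u,\qquad I_1(w,u)=N(w)\cap B_2(u)=K .
\end{equation}

Suppose that some $t\in D$ is not dominated by $K$. By (a), $t$ lies neither in $Y$ nor in any $N_u$, so $d(t,v)=2$ and $d(t,z)=k-1$. By (b), $t$ has a neighbor in $N_u$ for every mate $u\in B_2(t)$. Let $q\in N_v$ be a neighbor of $t$.

\smallskip
\emph{Step 1: $d(t,w)=2$.} By \eqref{e:w}, $t\notin B_1(w)$. If $I_1(t,z)$ misses $I_1(q,z)$, then $w\in I_2(q,z)=I_2(t,z)$ by Lemma \ref{l:pent}. Otherwise $t$ has a neighbor in $Y$, so the convex ball $B_2(t)$ meets $N_a$. It also contains $v$, and hence $a$. So $t$ has a neighbor $y\in N_a$, and $t\in I(q,y)\subseteq B_2(w)$ by convexity.

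\smallskip
\emph{Step 2: a contradiction.} Let $w'$ be a common neighbor of $t$ and $w$. As $w'\notin K$, \eqref{e:w} shows that $w'$ lies outside $B_2(v)$ and $B_2(a)$. The convex ball $B_3(w')$ contains $v$ and $N_a$, and hence $a$. Thus $d(w',v)=d(w',a)=3$. Moreover, $w'$ has no neighbor in $K$, because such a neighbor would lie with $t$ in the clique $I_1(w',v)$.

So Lemma \ref{l:pent} applies to the edge $ww'$, with $v$ or $a$ in the role of $z$. It gives $I_1(v,w')=N_v$ and $I_1(a,w')=N_a$. These sets are disjoint, so the same lemma applied to the edge $va$ gives $I_2(v,w')=I_2(a,w')$.

Let $s$ be an outergate for $(a,w')$. Then $s\sim w'$, so $s\notin K$. The vertex $s$ is adjacent to all of $N_a$ and to some $q'\in N_v$, while $g_v$ is adjacent to all of $N_v$ and to some $y'\in N_a$. Thus $s,g_v\in I_1(q',y')$, and $s\sim g_v$ by \INC. Then $s,w\in I_1(w',g_v)$, and $s\sim w$ by \INC. Hence $s\in N(w)\cap B_2(v)=K$, a contradiction.
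\end{proof}

\begin{remark}
In a weakly bridged graph, the triangle condition of weak modularity says that the sets $I_1(u,z)$ and $I_1(v,z)$ of Lemma \ref{l:pent} always intersect. So that lemma is not needed, and the proof of Lemma \ref{l:dom} ends with the argument for (b), which shows that $I_1(v,z)$ dominates $D$.
\end{remark}

\subsection{The algorithm.}

\begin{lemma}\label{l:cbtrace}
The traces of $\cO(n)$ balls on a nonempty clique $K$ can be listed in $\cO(m)$ time.
\end{lemma}

\begin{proof}
The trace of $B_r(x)$ is $\varnothing$, $\pr_x(K)$, or $K$, according as $r$ is smaller than, equal to, or larger than $d(x,K)$. Proceeding level by level, Lemma \ref{l:parent} gives each $x$ a pointer to a basic set equal to $\pr_x(K)$. For the adjacency tests, group the vertices of a level by their chosen best parent $y$, and mark $N(y)$ once per group. Every adjacency list is scanned $\cO(1)$ times.
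\end{proof}

\begin{proposition}\label{p:cb}
If $\cB$ is anchored at $v$, then in $\cO(m)$ time one can find a vertex of $S=\bigcap\cB$ or decide that $S=\varnothing$.
\end{proposition}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}[1.]
\item If $v\in S$, return $v$. Otherwise take $B\in\cB$ with $v\notin B$. As $B$ meets $B_1(v)$, Lemma \ref{l:dom} gives a clique $K$ dominating $D=B\cap B_2(v)$.
\item If $K$ meets $S$, return a vertex of $K\cap S$. Otherwise take $B'\in\cB$ with the smallest trace on $K$. Choose $b$ in the convex set $X=D\cap B'$ maximizing $|B_1(b)\cap K|$.
\item If $b\in S$, return $b$. Otherwise take $B''\in\cB$ with $b\notin B''$. By (C), $K'=N(b)\cap B''$ is a clique. Return a vertex of $K'\cap S$.
\end{enumerate}
If $X$, $K'$, or $K'\cap S$ is empty, report that $S=\varnothing$. By Lemma \ref{l:cbtrace} and Section \ref{ss:traces}, the running time is $\cO(m)$.

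Suppose that $S\ne\varnothing$ and $K\cap S=\varnothing$. By Proposition \ref{p:local} there is $c\in S\cap B_2(v)$. Then $c\in X$, and $A=N(c)\cap K$ is nonempty. It suffices to prove that $d(b,c)\le1$, since then $c=b$ or $c\in K'$.

First, \emph{some $a\in A$ lies outside $B'$.} Indeed, if a ball of $\cB$ contains a vertex $x\in K\setminus A$, then it contains $A\subseteq I(x,c)$. Some ball of $\cB$ does not contain $A$, because $A\cap S=\varnothing$. Its trace is therefore a proper subset of $A$, and so $|B'\cap K|<|A|$.

If $X$ meets $K$, then $K\subseteq B_1(b)$ by the choice of $b$. Thus $b,c\in N(a)\cap X$, and $d(b,c)\le1$ by (C).

If $X$ misses $K$, then $X\subseteq N(K)$. Suppose that $d(b,c)\ge2$, and let $(b,y,y',\dots)$ be a $(b,c)$-geodesic; it lies in $X$. By Lemma \ref{l:nested} and the choice of $b$, we have $\pr_y(K)\subseteq\pr_b(K)$. By the same lemma, $\pr_{y'}(K)$ meets $\pr_y(K)$. So $b$ and $y'$ have a common neighbor in $K$, which contradicts the convexity of $X$.
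\end{proof}

\section{The center problem in bipartite Helly graphs}\label{s:bip}

In this section $G$ is a bipartite Helly graph with sides $V_0,V_1$. The first lemma is the interval-outergate property of \cite{BaDaSc}, combined with the gate computation of \cite{ChDr,Du}.

\begin{lemma}\label{l:biptrace}
The traces of $\cO(n)$ balls on a neighborhood $K=N(u)$ can be listed in $\cO(m)$ time.
\end{lemma}

\begin{proof}
Say $u\in V_0$. The distance from a vertex $x$ of level $\ell$ to a vertex of $K$ is $\ell$ or $\ell+2$. So the trace of $B_r(x)$ is $\varnothing$ if $r<\ell$, is $K$ if $r\ge\ell+2$, and is $\pr_x(K)$ otherwise.

Let $\ell\ge2$. The half-balls $N(w)$, for $w\in\pr_x(K)$, all contain $u$, and each meets $B_{\ell-1}(x)\cap V_0$. Hence all these half-balls have a common vertex $g$. Any $y\in I_1(x,g)$ is a parent of $x$ with $\pr_y(K)=\pr_x(K)$. So every best parent of $x$ has the same projection as $x$, and the pointers can be copied level by level.
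\end{proof}

\begin{lemma}\label{l:opposite}
If $\cB$ is anchored at $u$ and $\bigcap\cB$ contains a vertex $c$ on the side opposite to $u$, then $u$ has a neighbor in $\bigcap\cB$.
\end{lemma}

\begin{proof}
Say $c\in V_1$. Every $B\in\cB$ meets $N(u)$, since it is connected, meets $B_1(u)$, and contains $c\ne u$. So the half-balls $N(u)$ and $B\cap V_1$, for $B\in\cB$, pairwise intersect.
\end{proof}

\begin{proposition}\label{p:bip}
If $\cB$ is anchored at $v$, then in $\cO(m)$ time one can find a vertex of $S=\bigcap\cB$ in $B_2(v)$ or decide that $S=\varnothing$.
\end{proposition}

\begin{proof}
Let $\cB^+$ be obtained by increasing every radius by one, and let $S^+=\bigcap\cB^+$. Then $\cB$ is anchored at every vertex of $S^+$. Using Lemma \ref{l:biptrace}, first look for a vertex of $N(v)\cap S$. If there is none, take any $u\in N(v)\cap S^+$ and look for a vertex of $N(u)\cap S$. If this also fails, report that $S=\varnothing$.

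Let $c\in S$. If $c$ and $v$ are on opposite sides, then the first attempt succeeds by Lemma \ref{l:opposite}. Otherwise, any neighbor of $c$ lies in $S^+$, on the side opposite to $v$. So $u$ exists, by Lemma \ref{l:opposite} applied to $\cB^+$. Now $\cB$ is anchored at $u$, and $u$ and $c$ are on opposite sides. By the same lemma, $N(u)$ meets $S$.
\end{proof}

This completes the proofs of Theorems \ref{t:balls} and \ref{t:main}.

\section{The center problem in cube-free median graphs}\label{s:median}

\subsection{Median graphs.}
A graph is \emph{median} if $I(x,y)\cap I(y,z)\cap I(z,x)$ is a single vertex for all $x,y,z$. It is \emph{cube-free} if it has no 3-cube as a subgraph. We use the following published facts.

\begin{theorem}\label{t:facts}
A cube-free median graph $G$ is bipartite and has the following properties.
\begin{enumerate}[(1)]
\item For each edge $vw$, the \emph{halfspace} $H=H(w,v)=\{x:d(x,w)<d(x,v)\}$ is convex, and so induces a cube-free median graph. Every vertex $x$ has a \emph{gate} $x'\in H$, satisfying $d(x,y)=d(x,x')+d(x',y)$ for all $y\in H$ \cite{BaCh,Mu}.
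\item $|I_1(v,z)|\le2$ for all $v,z$; in particular $m\le2n$ \cite{Mu}.
\item A vertex $v$ minimizing $\sum_xd(v,x)$ can be computed in $\cO(m)$ time \cite{BCCV}.
\end{enumerate}
\end{theorem}

\subsection{The algorithm.}
Moving additive weights to gates, as we do next, is a technique of \cite{BeDuHa}.

\begin{lemma}\label{l:decide}
Given a cube-free median graph and $\rho:V\to\mathbb Z$, in $\cO(n\log n)$ time one can find a vertex $c$ with $d(c,x)\le\rho(x)$ for all $x$, or decide that there is none.
\end{lemma}

\begin{proof}
Compute $v$ as in Theorem \ref{t:facts}(3). For $w\sim v$ we have $|H(w,v)|\le n/2$, since otherwise $w$ would have a smaller sum of distances. If $v$ is a solution, return it. Otherwise take $z$ with $d(v,z)>\rho(z)$. Any solution $c$ satisfies $d(c,z)<d(v,z)$, so the median of $v,z,c$ is not $v$. Hence some $w\in I_1(v,z)$ lies in $I(v,c)$, that is, $c\in H(w,v)$.

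It thus suffices to search at most two halfspaces. For each such halfspace $H$, a BFS from $H$ finds all gates. A vertex $c\in H$ is a solution if and only if $d(c,y)\le\rho_H(y)$ for all $y\in H$, where
\[ \rho_H(y)=\min\{\rho(x)-d(x,y): y\text{ is the gate of }x\}. \]
We recurse on $(H,\rho_H)$. The running time satisfies $T(n)\le2T(\lfloor n/2\rfloor)+\cO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:median}]
For $\lambda\ge0$, let $\rho(x)$ be the largest integer $j\le n$ with $\pi(x)j\le\lambda$, found by binary search. Lemma \ref{l:decide} then tests in $\cO(n\log n)$ time whether $\lambda\ge\rad_\pi(G)$, and if so returns $c$ with $r_\pi(c)\le\lambda$.

The value $\rad_\pi(G)$ occurs in one of the $n$ sorted rows $(\pi(x)j)_{0\le j<n}$, and we find it by weighted medians, as in \cite{JoMi}. Keep in each row an interval of active entries, initially the whole row. In each round, take the middle active entry of every row that has one, weighted by the number of active entries of that row, and test the weighted median $\lambda$ of these entries. If $\lambda\ge\rad_\pi(G)$, deactivate every middle entry that is at least $\lambda$, together with the entries after it. Otherwise, deactivate every middle entry that is at most $\lambda$, together with the entries before it.

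A round takes $\cO(n\log n)$ time and deactivates at least a quarter of the active entries, so none is left after $\cO(\log n)$ rounds. An entry equal to $\rad_\pi(G)$ can be deactivated only when $\lambda=\rad_\pi(G)$. Hence the vertex returned for the smallest successful $\lambda$ is central.
\end{proof}

\section{Perspectives}

Every $\frac12$-hyperbolic graph has convex balls. Indeed, if $a,b\in B_r(x)$ and $y\in I(a,b)\setminus\{a,b\}$, then \eqref{e:hyp} gives $d(a,b)+d(x,y)\le d(a,b)+r$. So Theorem \ref{t:main}(3) also yields the linear time bound of \cite{Du26a} for these graphs.

The factor $\sqrt n$ in Theorem \ref{t:main} comes only from the choice of the start and the length of the descent. Section \ref{s:median} avoids it by intersecting balls that are not anchored, which suggests the following question.

\begin{question}
In a CB-graph or a bipartite Helly graph, can one decide in $\ctO(m)$ time whether $n$ arbitrary balls have a common vertex?
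\end{question}

\end{document}
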